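\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\cov}{cov}

\title[Rainbow Hamilton decompositions]{Almost all optimally coloured complete graphs decompose into rainbow Hamilton paths or cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge-coloured graph is rainbow if no colour appears on it twice. Gould, Kelly, K\"uhn, and Osthus proved that a typical optimal edge-colouring of~$K_n$ has a rainbow Hamilton path and, for odd~$n$, a rainbow Hamilton cycle. We prove that typically the entire edge set can be partitioned into rainbow Hamilton paths with arbitrarily prescribed ends when~$n$ is even, and into rainbow Hamilton cycles when~$n$ is odd. The proportion of colourings for which this fails is $\exp(-\Omega(n^2))$, which is best possible for infinitely many~$n$ of each parity. It follows that almost every symmetric Latin square of odd order has an orthogonal mate.
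\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extremal results on rainbow paths and decompositions}

An edge-coloured graph is \emph{rainbow} if no two of its edges receive the same colour. A proper edge-colouring is \emph{optimal} if the graph cannot be properly edge-coloured with fewer colours. This paper concerns partitions of the edges of an optimally coloured complete graph into rainbow Hamilton paths or cycles.

Rainbow decompositions go back to Euler: a Latin square has an orthogonal mate exactly when the corresponding colouring of~$K_{n,n}$ decomposes into rainbow perfect matchings. For~$K_n$, an optimal colouring has $n-1$ colours when~$n$ is even, in which case it is also called a \emph{$1$-factorization}, and it has~$n$ colours when~$n$ is odd. Every colour appears $\lfloor n/2\rfloor$ times. These are exactly the numbers needed for a decomposition into rainbow Hamilton paths in the first case, and into rainbow Hamilton cycles in the second.

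In general even one such path is too much to ask for. Maamoun and Meyniel~\cite{MM84} showed that if each edge~$uv$ on the vertex set~$\mathbb F_2^k$, $k\ge2$, is coloured $u+v$, then no Hamilton path is rainbow. Andersen~\cite{A89} conjectured that one never has to omit more than one vertex. Following approximate results of Alon, Pokrovskiy, and Sudakov~\cite{APS17} and of Balogh and Molla~\cite{BM19}, this was recently proved for large~$n$.

\begin{theorem}[Bowtell, Montgomery, M\"uyesser, and Pokrovskiy~\cite{BMMP26}]
For sufficiently large~$n$, every proper edge-colouring of~$K_n$ has a rainbow path on $n-1$ vertices. If at least~$n$ colours are used, then it has a rainbow Hamilton path.
\end{theorem}

Decompositions are known when the problem is relaxed. Glock, K\"uhn, Montgomery, and Osthus~\cite{GKMO21} decomposed every large $1$-factorization of~$K_n$ into rainbow copies of a certain spanning tree, which is close to a path. Montgomery, Pokrovskiy, and Sudakov~\cite{MPS19} and Kim, K\"uhn, Kupavskii, and Osthus~\cite{KKKO20} found approximate decompositions into rainbow Hamilton cycles when every colour appears at most $(1-\eps)n/2$ times, a condition which no optimal colouring satisfies.

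\subsection{Random colourings}

Kwan~\cite{K20} proved that almost every Latin square has a transversal, and that almost every Steiner triple system of order divisible by three has a perfect matching. Ferber and Kwan~\cite{FK20} extended the latter to an approximate decomposition. For random Latin squares, Eberhard, Manners, and Mrazovi\'c~\cite{EMM23} counted the transversals, Gould and Kelly~\cite{GK23} found Hamilton transversals, and Bowtell and Montgomery~\cite{BM25} obtained an exact decomposition into transversals. For complete graphs the following is known.

\begin{theorem}[Gould, Kelly, K\"uhn, and Osthus~\cite{GKKO22}]\label{thm:GKKO}
With probability $1-o(1)$, a uniformly random optimal edge-colouring of~$K_n$ has a rainbow Hamilton path, and a rainbow cycle on which every colour appears.
\end{theorem}

Our main result replaces both the path and the cycle by an exact decomposition.

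\begin{theorem}\label{mainthm}
There is a constant $\xi>0$ such that for all sufficiently large~$n$, a uniformly random optimal edge-colouring of~$K_n$ satisfies the following with probability at least $1-\exp(-\xi n^2)$.
\begin{enumerate}[\upshape(i)]
\item If~$n$ is even, then for every partition of the vertices into pairs $\{a_t,b_t\}$, $t\in[n/2]$, there is a decomposition of~$K_n$ into rainbow Hamilton paths $P_1,\dots,P_{n/2}$ in which~$P_t$ has ends~$a_t$ and~$b_t$.
\item If~$n$ is even, then for every vertex~$v$ there is a decomposition of $K_n-v$ into rainbow cycles, each of which uses every colour.
\item If~$n$ is odd, then there is a decomposition of~$K_n$ into rainbow Hamilton cycles.
\end{enumerate}
\end{theorem}

To our knowledge, even an approximate decomposition into rainbow Hamilton paths or cycles had not been obtained for these colourings. The closest earlier result is that of Bowtell and Montgomery~\cite{BM25}, where the host graph is bipartite and the parts are matchings. We deduce Theorem~\ref{mainthm} from a deterministic result, Theorem~\ref{thm:det}, whose only hypothesis is the robust presence of one coloured graph on seven vertices.

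The conclusions of Theorem~\ref{mainthm} do not hold for every optimal colouring, whether~$n$ is even or odd. In fact the exponent~$n^2$ cannot be improved.

\begin{prop}\label{prop:sharp}
There is a constant~$K$ such that the following holds for all sufficiently large~$n$. If $n\equiv0\pmod 8$, then each of {\upshape(i)} and {\upshape(ii)} in Theorem~\ref{mainthm} fails with probability at least $\exp(-Kn^2)$. If $n\equiv7\pmod8$, then with probability at least $\exp(-Kn^2)$ some edge lies in no rainbow Hamilton cycle.
\end{prop}

A transversal $\{(i,\sigma(i)):i\in[n]\}$ of a Latin square is \emph{Hamilton} if the permutation~$\sigma$ has just one cycle. It was shown in~\cite{GKKO22} that almost every symmetric Latin square of odd order has one such transversal. Theorem~\ref{mainthm} gives a partition.

\begin{cor}\label{cor:latin}
Let~$n$ be odd and sufficiently large. With probability at least $1-\exp(-\xi n^2)$, the off-diagonal cells of a uniformly random symmetric Latin square of order~$n$ can be partitioned into $n-1$ Hamilton transversals, and the square has an orthogonal mate.
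\end{cor}

\section{Notation}

When counting or sampling colourings we fix the vertex set and the colour set. Given a proper edge-colouring~$\phi$, a \emph{$c$-edge} is an edge of colour~$c$, and if $\phi(uv)=c$ then~$u$ is the \emph{$c$-neighbour} of~$v$. A path may consist of a single vertex, which then counts as both of its ends. A \emph{$p$-random} subset includes each element independently with probability~$p$. We identify a set with its indicator vector when convenient, and~$\chi_z$ is the unit vector in coordinate~$z$.

A statement made under the assumption $a\ll b$ holds whenever $a>0$ is small enough in terms of~$b$. Longer hierarchies are chosen from right to left. The constants in $O(\cdot)$ are absolute, while those in $O_k(\cdot)$ may depend on~$k$. We omit rounding where it plays no role.

\section{Overview of the proof}\label{sec:overview}

In Section~\ref{sec:main} we prove Theorem~\ref{mainthm} subject to three lemmas. After collecting tools in Section~\ref{sec:tools}, we prove these lemmas in Sections~\ref{sec:absorber}--\ref{sec:random}. Proposition~\ref{prop:sharp} and Corollary~\ref{cor:latin} are proved in Section~\ref{sec:last}. Throughout we use the parameters
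\begin{equation}\label{eq:params}
q\coloneqq\lfloor n^{1/10^6}\rfloor,\qquad p\coloneqq q^{-4},\qquad \gamma\coloneqq n^{-1/2000},\qquad\text{which satisfy}\quad \gamma^{1/4}=o(p^5).
\end{equation}

We build all the Hamilton paths at once. Each edge must be used exactly once, and each path must use each vertex and each colour exactly once. We call these requirements \emph{items}, and we cover the items in four steps.
\begin{enumerate}
\item \textbf{Reserving step:} Set aside a $p$-random set~$X$ of items. Build an absorber, which is a family of short paths that can be rerouted to cover in addition any subset of~$X$ satisfying the necessary counting conditions. Such subsets are called \emph{balanced}.
\item \textbf{Approximate decomposition step:} Cover almost all of the remaining items outside~$X$ by paths.
\item \textbf{Covering step:} Use items of~$X$ to cover the rest, and to join up the paths.
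\item \textbf{Absorbing step:} Reroute the absorber to cover what is left of~$X$.
\end{enumerate}

\subsection{Absorption}

The design of the absorber follows the refined absorption method of Delcourt and Postle~\cite{DP24}. An abstract template breaks every balanced subset of~$X$ into balanced sets of bounded size, taken from a sparse family which is fixed in advance. The auxiliary elements of the template are simulated by sets of actual items, which play the part of their fake edges. Each member of the family then receives a private absorber.

Their theorem is about clique decompositions, so we construct each of these ingredients for our setting. The private absorbers are assembled from the gadgets of~\cite{GKKO22}, which we use to move one vertex and one colour from one path to another. Exchanges of this kind between two rainbow matchings are central to~\cite{BM25}, where a sparse template of local corrections is also used. Our template combines Valiant's routing through random intermediate points~\cite{V82}, the splitting of an integer circulation, and Montgomery's robustly matchable graphs~\cite{M19}.

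The absorber is much larger than~$X$, so removing it creates irregularities that~$X$ could not repair. We remove these by reweighting before the second step. This is a form of the regularity boosting of Glock, K\"uhn, Lo, and Osthus~\cite{GKLO23}, and we find the weights by perturbing a linear system, in the spirit of Bowditch and Dukes~\cite{BD}.

\subsection{Gadgets in a random $1$-factorization}

The randomness of the colouring is used only to find gadgets. We need them to avoid an arbitrary sparse graph, which may have $\Omega(n^2)$ edges. As in~\cite{GKKO22}, and earlier in~\cite{MW99,KS18}, we exploit upper and lower bounds on the number of $1$-factorizations which agree up to a factor $\exp(o(n^2))$. We count the bad colourings directly, one colour class at a time. In a bad colouring, linearly many colour classes must be independent sets of an auxiliary graph. An argument in the style of Kleitman and Winston~\cite{KW82} saves a factor $\exp(-\Omega(n))$ for each of them.

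\section{Proving Theorem~\ref{mainthm}}\label{sec:main}

We start with the gadget from~\cite[Definition~4.1]{GKKO22}.

\begin{defin}\label{def:gadget}
Let~$\phi$ be a proper edge-colouring of~$K_n$, let~$v$ be a vertex, and let~$c$ be a colour. A \emph{$(v,c)$-gadget} consists of a triangle~$vxy$ and a vertex-disjoint $4$-cycle $uww'u'$ such that
\[
\phi(vx)=\phi(uu'),\qquad \phi(vy)=\phi(ww'),\qquad \phi(xy)=\phi(uw)\ne c,\qquad \phi(u'w')=c.
\]
Its six vertices other than~$v$ and its three colours other than~$c$ are \emph{auxiliary}.
\end{defin}

\begin{defin}\label{def:resilient}
The colouring~$\phi$ is \emph{$\rho$-resilient} if the following holds for every vertex~$v$ and colour~$c$. Let~$B$ be a set of at most~$\rho n$ vertices and colours. Let~$F$ be a set of edges with at most~$\rho n$ edges at each vertex and at most~$\rho n$ edges of colour~$c$. Then some $(v,c)$-gadget has no edge in~$F$ and no auxiliary vertex or colour in~$B$.
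\end{defin}

Theorem~\ref{mainthm} follows from the next two statements. The first is proved in Section~\ref{sec:random}.

\begin{lemma}\label{lem:random}
Suppose $1/n\ll\rho\ll1$ and~$n$ is even. A uniformly random $1$-factorization of~$K_n$ is $\rho$-resilient with probability at least $1-\exp(-\rho n^2)$.
\end{lemma}

\begin{theorem}\label{thm:det}
Suppose $1/n\ll\rho$. Every $\rho$-resilient optimal edge-colouring of~$K_n$ satisfies {\upshape(i)} and {\upshape(iii)} of Theorem~\ref{mainthm}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Deleting a vertex from a $\rho$-resilient $1$-factorization leaves a $(\rho/2)$-resilient optimal colouring, since the deleted vertex can be added to~$B$. So Lemma~\ref{lem:random} and Theorem~\ref{thm:det} give (i) and~(ii). If~$n$ is odd, then in an optimal colouring of~$K_n$ each vertex misses exactly one colour and each colour misses exactly one vertex. Restriction is therefore a bijection from the $1$-factorizations of~$K_{n+1}$ to the optimal colourings of~$K_n$, and (iii) follows from~(ii).
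\end{proof}

\subsection{Items and packings}

Until the end of Section~\ref{sec:nibble}, let $1/n\ll\rho$, and let~$\phi$ be a $\rho$-resilient optimal edge-colouring of~$K_n$ with vertex set~$V$. Put $m\coloneqq\lfloor n/2\rfloor$, and call the elements of $T\coloneqq[m]$ \emph{labels}.

If~$n$ is even, let $\{a_t,b_t\}$, $t\in T$, be the prescribed pairs, and let $G\coloneqq K_n$. If~$n$ is odd, let $a_tb_t$, $t\in T$, be the edges of one colour class, and obtain~$G$ by deleting them from~$K_n$. In both cases it suffices to decompose~$G$ into rainbow Hamilton paths~$P_t$ with ends~$a_t$ and~$b_t$, because for odd~$n$ the edge~$a_tb_t$ closes~$P_t$ to a rainbow cycle.

Let~$C$ be the set of $n-1$ colours of~$G$. Each colour has~$m$ edges and misses at most one vertex. Each vertex misses at most one colour of~$C$ and has at most one non-neighbour. The vertices~$a_t$ and~$b_t$ have degree $2m-1$ in~$G$, and any other vertex has degree~$2m$.

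\begin{defin}
The \emph{nodes} are the elements of the disjoint union $\Omega\coloneqq V\cup C\cup T$. The \emph{items} are the elements of
\[
I\coloneqq E(G)\cup(T\times V)\cup(T\times C).
\]
Items in $T\times V$ are \emph{vertex slots} and items in $T\times C$ are \emph{colour slots}. An edge is \emph{incident} with its two ends and its colour, and a slot $(t,z)$ is incident with~$t$ and~$z$. A set of items is \emph{$\sigma$-sparse} if each node is incident with at most~$\sigma n$ of them.

The \emph{charge} is the linear map $\partial\colon\mathbb R^I\to\mathbb R^\Omega$ given by
\[
\partial(uv)\coloneqq\chi_u+\chi_v+\chi_{\phi(uv)},\qquad \partial(t,v)\coloneqq\chi_t-2\chi_v,\qquad \partial(t,c)\coloneqq-\chi_t-\chi_c
\]
for $uv\in E(G)$, $t\in T$, $v\in V$, and $c\in C$. A set $L\subseteq I$ is \emph{balanced} if $\partial L=0$.
\end{defin}

\begin{defin}
A \emph{piece} is a pair $(t,P)$, where~$t$ is a label and~$P$ is a rainbow path in~$G$. It \emph{covers} the edges of~$P$, and the slots $(t,z)$ for which~$z$ is a vertex or colour of~$P$. A \emph{packing} is a set~$\cP$ of pieces which covers no item twice, and $\cov(\cP)$ is the set of items it covers. Two packings are \emph{parallel} if there is a bijection between them which preserves the label and the ends of each piece.
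\end{defin}

If~$P$ has ends~$x$ and~$y$, then
\begin{equation}\label{eq:piece}
\partial\cov(\{(t,P)\})=\chi_t-\chi_x-\chi_y.
\end{equation}
In particular, parallel packings cover sets of equal charge. The degrees and colour class sizes of~$G$ give
\begin{equation}\label{eq:total}
\partial I=\sum_{t\in T}(\chi_t-\chi_{a_t}-\chi_{b_t}).
\end{equation}

We can now state the two main lemmas for Theorem~\ref{thm:det}. They are proved in Sections~\ref{sec:absorber} and~\ref{sec:nibble} respectively.

\begin{lemma}\label{lem:absorber}
Let $X\subseteq I$ be $3p$-sparse. There is a packing~$\cA$ such that $A\coloneqq\cov(\cA)$ is $O(q^{-1/4})$-sparse and disjoint from~$X$, and such that for every balanced $L\subseteq X$ there is a packing~$\cA_L$ parallel to~$\cA$ with $\cov(\cA_L)=A\cup L$.
\end{lemma}

\begin{lemma}\label{lem:nibble}
Suppose $1/n\ll\mu\ll1$. Let $Y\subseteq I$ be such that $I\setminus Y$ is $\mu$-sparse and $\|\partial Y\|_\infty\le n^{2/3}$. There is a packing~$\cP$ with $\cov(\cP)\subseteq Y$ such that
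\begin{enumerate}[\upshape(i)]
\item $Y\setminus\cov(\cP)$ is $\gamma$-sparse and contains no vertex slot, and
\item each label has at most~$\gamma n$ pieces, and each vertex is an end of at most~$\gamma n$ pieces.
\end{enumerate}
\end{lemma}

\subsection{Greedy choices}

Given $U\subseteq I$ and $B\subseteq\Omega$, a set of items \emph{avoids} $(U,B)$ if it is disjoint from~$U$ and none of its items is incident with a node of~$B$. A \emph{task} consists of a non-empty set of nodes, its \emph{roots}, and a family of sets of items, its \emph{solutions}. The task is \emph{$\sigma$-flexible} if it has a solution avoiding $(U,B)$ whenever~$U$ is $\sigma$-sparse and~$B$ is a set of at most~$\sigma n$ nodes containing no root.

\begin{lemma}\label{lem:greedy}
Let $\kappa\ge1/n$ and $20k\sqrt\kappa\le\sigma\le1$, and let $U\subseteq I$ be $(\sigma/2)$-sparse. Consider a list of $\sigma$-flexible tasks whose solutions have size at most~$k$, in which each node is a root of at most~$\kappa n$ tasks. Then the tasks have pairwise disjoint solutions whose union is $3k\sqrt\kappa$-sparse and disjoint from~$U$.
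\end{lemma}

\begin{proof}
Since $|\Omega|\le3n$, there are at most $3\kappa n^2$ tasks. We solve them in turn. Let~$W$ be the union of the solutions chosen so far, and call a node \emph{full} if it is incident with at least $\sqrt\kappa n$ items of~$W$. There are at most $9k\kappa n^2$ incidences, so at most $9k\sqrt\kappa n\le\sigma n$ nodes are full. Choose the next solution to avoid $(U\cup W,B)$, where~$B$ consists of the full nodes that are not roots of the current task. A full node gains items only from tasks of which it is a root, so every node is incident with at most $\sqrt\kappa n+k+k\kappa n\le3k\sqrt\kappa n$ items of~$W$. Thus $U\cup W$ stays $\sigma$-sparse, and each choice is possible.
\end{proof}

For $t\in T$ and distinct $x,y\in V$, a \emph{$(t,x,y)$-link} is a set of items
\[
\{xw,\ wy,\ (t,w),\ (t,\phi(xw)),\ (t,\phi(wy))\},
\]
where~$w$ is a common neighbour of~$x$ and~$y$ in~$G$. Suppose~$x$ and~$y$ are ends of different pieces with label~$t$ in a packing. If no item of the link is covered, then joining the two pieces by~$xwy$ gives another packing.

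We regard finding a $(t,x,y)$-link as a task with roots $t,x,y$. There are at least $n-4$ such links. If~$U$ and~$B$ are as in the definition of $\sigma$-flexibility, then
\begin{equation}\label{eq:links}
\text{at most $8\sigma n$ of the $(t,x,y)$-links fail to avoid $(U,B)$.}
\end{equation}
Indeed, each of the five items lies in~$U$ for at most~$\sigma n$ choices of~$w$, and each of $w$, $\phi(xw)$, $\phi(wy)$ lies in~$B$ for at most~$\sigma n$ choices.

\subsection{The proof of Theorem~\ref{thm:det}}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
\emph{Reserving step.} Put $a_{m+1}\coloneqq a_1$, and let~$U_0$ consist of the slots $(t,a_t)$, $(t,a_{t+1})$, and $(t,b_t)$ for $t\in T$. We claim there is $X\subseteq I\setminus U_0$ such that
\begin{enumerate}[(R1)]
\item $X\cup U_0$ is $3p$-sparse and $\|\partial X\|_\infty\le2n^{3/5}$;
\item for every $uv\in E(G)$, at least $p^3n/5$ labels~$t$ satisfy $(t,u),(t,v),(t,\phi(uv))\in X$;
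\item for every $(t,c)\in T\times C$, at least $p^3n/5$ of the $c$-edges~$uv$ satisfy $uv,(t,u),(t,v)\in X$;
\item for all $t\in T$ and distinct $x,y\in V$, at least $p^5n/2$ of the $(t,x,y)$-links lie in~$X$.
\end{enumerate}
Let~$X$ be a $p$-random subset of $I\setminus U_0$. Each node is incident with at most~$2n$ items, and each coordinate of~$\partial X$ has mean~$O(1)$ by~\eqref{eq:total}. The counts in (R2) and (R3) have mean $p^3(m-O(1))$, and those in (R4) have mean $p^5(n-O(1))$. Each of these quantities depends on $O(n)$ independent choices, any one of which changes it by at most~$2$. By Lemma~\ref{lem:conc}(ii) and a union bound, with positive probability they are all within~$n^{3/5}$ of their means. This proves the claim.

Apply Lemma~\ref{lem:absorber} to $X\cup U_0$ to obtain~$\cA$ and~$A$. For each~$t$, list the pieces of~$\cA$ with label~$t$, each with an arbitrary orientation. Put the one-vertex piece~$a_t$ at the start of the list and the one-vertex piece~$a_{t+1}$ at the end. We join consecutive pieces by links. These tasks are $(1/10)$-flexible by~\eqref{eq:links}, and each node is a root of $O(q^{-1/4}n)$ of them. Lemma~\ref{lem:greedy} gives disjoint links outside $X\cup U_0\cup A$ whose union is $O(q^{-1/8})$-sparse.

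After adding the one-vertex pieces~$b_t$, we have a packing~$\cP_1$ with two pieces for each label~$t$, namely~$b_t$ and a path from~$a_t$ to~$a_{t+1}$. The set $\cov(\cP_1)$ is $O(q^{-1/8})$-sparse and disjoint from~$X$.

\emph{Approximate decomposition step.} Let $Y\coloneqq I\setminus(X\cup\cov(\cP_1))$. By \eqref{eq:piece}, \eqref{eq:total}, and (R1), we have $\|\partial Y\|_\infty\le2n^{3/5}+O(1)\le n^{2/3}$. Let~$\cP_2$ be the packing given by Lemma~\ref{lem:nibble}, and put $Y'\coloneqq Y\setminus\cov(\cP_2)$.

\emph{Covering step.} Let $\sigma\coloneqq p^5/100$. For each $i\in Y'$, consider the task of finding three items of~$X$ which, together with~$i$, are the items covered by a piece with one edge. Its roots are the nodes incident with~$i$. Since~$i$ is an edge or a colour slot, (R2) or (R3) gives at least $p^3n/5$ solutions. For~$U$ and~$B$ as in the definition of $\sigma$-flexibility, at most $4\sigma n$ of them fail to avoid $(U,B)$, so the task is $\sigma$-flexible. Lemma~\ref{lem:greedy} with $\kappa=\gamma$ gives a packing~$\cP_3$ with $\cov(\cP_3)=Y'\cup X_1$, where $X_1\subseteq X$ is $O(\gamma^{1/2})$-sparse.

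The packing $\cP_1\cup\cP_2\cup\cP_3$ covers every item outside~$X$. It has $O(\gamma^{1/2}n)$ pieces with each label, and $O(\gamma^{1/2}n)$ pieces ending at each vertex. For each~$t$, order and orient the pieces with label~$t$ so as to start at~$a_t$ and finish at~$b_t$. The tasks of joining consecutive pieces by links contained in~$X$ are $\sigma$-flexible, by (R4) and~\eqref{eq:links}. By~\eqref{eq:params}, we may apply Lemma~\ref{lem:greedy} with $U=X_1$ and $\kappa=O(\gamma^{1/2})$. We obtain a packing $\cP=\{(t,P_t):t\in T\}$ in which~$P_t$ runs from~$a_t$ to~$b_t$, and such that $L\coloneqq I\setminus\cov(\cP)$ is a subset of~$X$.

\emph{Absorbing step.} The set~$L$ is balanced, by~\eqref{eq:piece} and~\eqref{eq:total}. The pieces of~$\cA$ with label~$t$ are vertex-disjoint subpaths of~$P_t$. Replace each by the corresponding piece of~$\cA_L$, which has the same ends. This turns~$P_t$ into a walk from~$a_t$ to~$b_t$. Since $\cov(\cA_L)=A\cup L$, these walks cover every item exactly once, counted with multiplicity. Thus each walk uses every vertex and every colour of~$G$ once, and every edge of~$G$ lies in exactly one walk. This is the required decomposition.
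\end{proof}

\section{Tools}\label{sec:tools}

\subsection{Probabilistic tools}

We use the inequalities of Chernoff and McDiarmid in the following standard forms.

\begin{lemma}\label{lem:conc}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item If~$Z$ is a sum of independent random variables with values in $[0,b]$, and $\lambda\ge\mathbb E[Z]$, then $\mathbb P[Z\ge2\lambda]\le\exp(-\lambda/(3b))$.
\item If~$Z$ is a function of~$N$ independent random variables, and changing one of them changes~$Z$ by at most~$b$, then $\mathbb P[|Z-\mathbb E[Z]|\ge\lambda]\le2\exp(-2\lambda^2/(Nb^2))$ for all $\lambda>0$.
\end{enumerate}
\end{lemma}

\subsection{Hypergraph matchings}

The following is a special case of a theorem of Ehard, Glock, and Joos~\cite[Theorem~1.2]{EGJ20}, obtained by taking $r=4$, $\delta=1/2$, and weights in $\{0,1\}$.

\begin{theorem}\label{thm:EGJ}
Let~$\Delta$ be sufficiently large. Let~$\cH$ be a $4$-uniform hypergraph with at most~$\Delta^4$ edges, maximum degree at most~$\Delta$, and maximum codegree at most~$\Delta^{1/2}$. Let~$\mathcal F$ be a family of at most~$\Delta^4$ subsets of $E(\cH)$, each of size at least~$\Delta^{3/2}$. Then~$\cH$ has a matching~$\cM$ with $|\cM\cap F|\ge(1-\Delta^{-1/1600})|F|/\Delta$ for all $F\in\mathcal F$.
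\end{theorem}

\subsection{Robust matchings and circulations}

The next lemma is derived in~\cite{GKKO22} from a construction of Montgomery~\cite{M19}.

\begin{lemma}[{\cite[Lemma~5.5]{GKKO22}}]\label{lem:rmbg}
For all sufficiently large~$r$ there is a $256$-regular bipartite graph with parts of size~$7r$, and a \emph{flexible} set of size~$2r$ in each part, with the following property. For every $j\le r$, deleting any~$j$ vertices from each flexible set leaves a graph with a perfect matching.
\end{lemma}

\begin{cor}\label{cor:pairing}
Let $P^+$ and $P^-$ be disjoint finite sets. There are disjoint sets $Z^+$ and $Z^-$ of $O(|P^+|+|P^-|)$ new elements, and a bipartite graph of maximum degree at most~$256$ with parts $P^+\cup Z^+$ and $P^-\cup Z^-$, such that the following holds. Whenever $S^+\subseteq P^+$ and $S^-\subseteq P^-$ have equal size, the subgraph induced by $S^+\cup S^-\cup Z^+\cup Z^-$ has a perfect matching.
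\end{cor}

\begin{proof}
We may assume that $P^+\cup P^-\ne\varnothing$. Take the least $r\ge\max\{|P^+|,|P^-|\}$ to which Lemma~\ref{lem:rmbg} applies. Choose subsets $R^+,R^-$ of size~$r$ of the two flexible sets, and let $Z^+,Z^-$ consist of the other~$6r$ vertices of each part. Identify~$P^\pm$ with a subset of~$R^\pm$, and delete $R^\pm\setminus P^\pm$. The conclusion holds because $|R^+\setminus S^+|=|R^-\setminus S^-|\le r$.
\end{proof}

A \emph{circulation} on a graph is a function~$D$ on ordered pairs of adjacent vertices which satisfies $D(h,h')=-D(h',h)$, and $\sum_{h'}D(h,h')=0$ for every~$h$.

\begin{lemma}\label{lem:circ}
Let $M\in\mathbb N$. An integer circulation~$D$ with $\|D\|_\infty\le M$ is a sum of~$M$ circulations with values in $\{-1,0,1\}$.
\end{lemma}

\begin{proof}
By the integrality theorem for network flows, each value of~$D/M$ can be rounded up or down so as to give an integer circulation~$D_1$. Then $\|D_1\|_\infty\le1$ and $\|D-D_1\|_\infty\le M-1$, so we may use induction.
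\end{proof}

\subsection{Counting matchings and $1$-factorizations}

\begin{theorem}[Kahn and Lov\'asz, see~\cite{AF08}]\label{thm:KL}
A graph with positive degrees $d_1,\dots,d_N$ has at most $\prod_{j}(d_j!)^{1/(2d_j)}$ perfect matchings.
\end{theorem}

\begin{theorem}[Ferber, Jain, and Sudakov~\cite{FJS20}]\label{thm:FJS}
For even~$n$, the number of $1$-factorizations of~$K_n$ is at least $(n/\eul^2)^{n^2/2}\exp(-o(n^2))$.
\end{theorem}

\section{Constructing the absorber: proof of Lemma~\ref{lem:absorber}}\label{sec:absorber}

\subsection{Absorbing sets of bounded size}

For sets $S,S'$ of items, write $S\to S'$ if there are parallel packings which cover exactly~$S$ and exactly~$S'$. We call this a \emph{trade}. Trades can be added: if $S_j\to S_j'$ for each~$j$, the sets~$S_j$ are pairwise disjoint, and the sets~$S_j'$ are pairwise disjoint, then $\bigcup_jS_j\to\bigcup_jS_j'$.

Throughout this subsection we assume that $1/n\ll\sigma\ll\rho,1/k$, that $U\subseteq I$ is $\sigma$-sparse, and that~$B$ is a set of at most~$\sigma n$ nodes. Each construction has $O_k(1)$ steps, and after each step we add the items just chosen to~$U$. Items chosen in different steps are therefore distinct. The set~$U$ remains $2\sigma$-sparse, so the lemmas already proved continue to apply. A node is \emph{new} if it lies outside~$B$, is incident with none of the given items, and has not yet been used in the construction.

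The first trade moves a vertex and a colour from one label to another.

\begin{lemma}\label{lem:switch}
Let $s,t\in T$ be distinct, let $v\in V$ and $c\in C$, and suppose $s,t,v,c\notin B$. There is a set~$W$ of $O(1)$ items which avoids $(U,B)$, contains no slot incident with~$v$ or~$c$, and satisfies
\[
W\cup\{(s,v),(s,c)\}\to W\cup\{(t,v),(t,c)\}.
\]
\end{lemma}

\begin{proof}
Let~$B'$ consist of the vertices and colours~$z$ for which $z\in B$, $(s,z)\in U$, or $(t,z)\in U$, together with the colour outside~$C$ if~$n$ is odd. Then $|B'|\le3\sigma n+1$. By resilience, $G$ contains a $(v,c)$-gadget with no edge in~$U$ and no auxiliary vertex or colour in~$B'$. Name its vertices as in Definition~\ref{def:gadget}.

Choose distinct vertices $z_s,z_t$ outside~$B'$ and outside the gadget, each joined in~$G$ to both~$u$ and~$w'$. We require that these four edges lie outside~$U$, and that their colours lie neither in~$B'$ nor on the gadget. Only $O(\sigma n)$ vertices are unsuitable. For $r\in\{s,t\}$, define the packings
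\[
\cP_r^+\coloneqq\{(r,\,xvy),\ (r,\,wuz_rw'u')\},\qquad \cP_r^-\coloneqq\{(r,\,xy),\ (r,\,ww'z_ruu')\}.
\]
They are parallel. The slots covered by~$\cP_r^+$ are those covered by~$\cP_r^-$ together with $(r,v)$ and $(r,c)$. Each of $\cP_s^+\cup\cP_t^-$ and $\cP_s^-\cup\cP_t^+$ covers the seven gadget edges and the four further edges exactly once. These two packings give the trade.
\end{proof}

We refer to this trade as \emph{moving $(v,c)$ from~$s$ to~$t$}. Combining such moves gives any rearrangement of slots which preserves the charge.

\begin{lemma}\label{lem:transfer}
Let $S,S'$ be disjoint sets of at most~$k$ slots, incident with no node of~$B$, such that $\partial S=\partial S'$. There is a set~$W$ of $O_k(1)$ items which avoids $(U\cup S\cup S',B)$ and satisfies $W\cup S\to W\cup S'$.
\end{lemma}

\begin{proof}
Add $S\cup S'$ to~$U$. Each $z\in V\cup C$ is incident with equally many slots of~$S$ and of~$S'$. So we can pair each $(s,z)\in S$ with some $(t,z)\in S'$, bijectively, and then $s\ne t$. Form a directed multigraph on~$T$ with one arc for each pair. The arc goes from~$s$ to~$t$ if~$z$ is a vertex, and from~$t$ to~$s$ if~$z$ is a colour. Since $\partial S$ and $\partial S'$ agree on~$T$, every label has equal in-degree and out-degree. Decompose the arcs into directed cycles.

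For each cycle choose a new colour~$d$ such that $(r,d)\notin U$ for all labels~$r$ on the cycle. For each arc~$rr'$ which comes from a colour, choose a new vertex~$w$ with $(r,w),(r',w)\notin U$. Each choice excludes $O_k(\sigma n)$ candidates. Let~$S_0$ be the set of all these slots $(r,d)$, $(r,w)$, and $(r',w)$.

Now apply Lemma~\ref{lem:switch} to each arc~$rr'$ in turn, as follows.
\begin{itemize}
\item If the arc comes from a vertex~$z$, move $(z,d)$ from~$r$ to~$r'$.
\item If it comes from a colour~$z$, move $(w,d)$ from~$r$ to~$r'$, and move $(w,z)$ from~$r'$ to~$r$.
\end{itemize}
The lemma supplies pairwise disjoint sets, whose union we call~$W_0$. The left sides of these trades partition $W_0\cup S_0\cup S$, and the right sides partition $W_0\cup S_0\cup S'$. So we may take $W\coloneqq W_0\cup S_0$.
\end{proof}

We can now give every small balanced set an absorber.

\begin{lemma}\label{lem:private}
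Let~$Q$ be a balanced set of at most~$k$ items, incident with no node of~$B$. There is a set~$W$ of $O_k(1)$ items which avoids $(U\cup Q,B)$ and satisfies $W\to W\cup Q$.
\end{lemma}

\begin{proof}
Add~$Q$ to~$U$. Let~$E_Q$ be the set of edges in~$Q$, and let~$S_Q$ be the set of slots in~$Q$. Since $\partial Q=0$, every vertex has even degree in~$E_Q$, so~$E_Q$ decomposes into cycles.

Consider one such cycle $x_1\dots x_\ell$, with indices modulo~$\ell$. Choose a new vertex~$w$ such that each~$x_jw$ is an edge of~$G$ outside~$U$ whose colour~$d_j$ is not in~$B$. Then choose distinct new labels $s_1,\dots,s_\ell$ such that no slot joining~$s_j$ to a vertex or colour of the triangle $x_jx_{j+1}w$ lies in~$U$. Each choice excludes $O_k(\sigma n)$ candidates. The packings
\[
\{(s_j,\,x_jw):j\in[\ell]\}\qquad\text{and}\qquad\{(s_j,\,x_jx_{j+1}w):j\in[\ell]\}
\]
are parallel. Both cover the items $x_jw$, $(s_j,x_j)$, and $(s_j,w)$. The first also covers the slots $(s_j,d_j)$. The second also covers the edges of the cycle and the slots $(s_j,x_{j+1})$, $(s_j,\phi(x_jx_{j+1}))$, and $(s_j,d_{j+1})$.

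Doing this for every cycle gives a trade
\begin{equation}\label{eq:trade1}
W_0\cup S_0\to W_0\cup E_Q\cup S_1,
\end{equation}
where $S_0,S_1$ are sets of slots and $W_0,S_0,S_1,Q$ are pairwise disjoint. The two sides have equal charge and $\partial E_Q=-\partial S_Q$, so $\partial S_1=\partial(S_0\cup S_Q)$. Lemma~\ref{lem:transfer} now gives a set~$W_1$, disjoint from all of these sets, with
\begin{equation}\label{eq:trade2}
W_1\cup S_1\to W_1\cup S_0\cup S_Q.
\end{equation}
Adding~\eqref{eq:trade1} and~\eqref{eq:trade2} proves the lemma with $W\coloneqq W_0\cup W_1\cup S_0\cup S_1$.
\end{proof}

Next we determine which small vectors are charges. Give each node a weight, by setting $\theta(v)\coloneqq1$ for $v\in V$, $\theta(t)\coloneqq2$ for $t\in T$, and $\theta(c)\coloneqq-2$ for $c\in C$. The charge of every item belongs to the lattice
\[
\Lambda\coloneqq\Big\{g\in\mathbb Z^\Omega:\sum_{z\in\Omega}\theta(z)g_z=0\Big\}.
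\]

\begin{lemma}\label{lem:fake}
Let $g\in\Lambda$ satisfy $\|g\|_1\le k$ and vanish on~$B$. There is a set~$W$ of $O_k(1)$ items which avoids $(U,B)$ and has charge~$g$.
\end{lemma}

\begin{proof}
A triangle of~$G$ and a label~$t$ determine nine items, namely the three edges and the six slots joining~$t$ to the vertices and colours of the triangle. These form a balanced set.

Let~$i$ be an item incident with no node of~$B$, possibly with $i\in U$. Then~$i$ lies in such a set whose other eight items avoid $(U,B)$. If~$i$ is an edge, choose the third vertex and then the label. If~$i$ is a vertex slot, choose the other two vertices in turn. If $i=(t,c)$ is a colour slot, choose a $c$-edge and then the third vertex. In each case only $O(\sigma n)$ candidates are excluded at each step.

The eight items have charge~$-\partial i$. Applying this to each of them in turn gives a set of~$64$ items which avoids $(U,B)$ and has charge~$\partial i$. It therefore suffices to write~$g$ as a sum of $O_k(1)$ vectors~$\pm\partial i$ with~$i$ as above.

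Fix a vertex~$h$ and a label~$t$ outside~$B$. Since $g\in\Lambda$, we have $g=\sum_zg_z(\chi_z-\theta(z)\chi_h)$. For a label~$s$, a colour~$c$, and a vertex $v\ne h$, all outside~$B$, we have
\begin{align*}
\chi_s-2\chi_h&=\partial(s,h),\\
\chi_c+2\chi_h&=-\partial(t,c)-\partial(t,h),\\
\chi_v-\chi_h&=\partial(vw)+\partial(t,\phi(vw))-\partial(hw)-\partial(t,\phi(hw)).
\end{align*}
Here~$w$ is any common neighbour of~$v$ and~$h$ with $w,\phi(vw),\phi(hw)\notin B$. This gives the required expression for~$g$.
\end{proof}

\subsection{The absorbing template}

By Lemma~\ref{lem:fake}, any small vector of~$\Lambda$ can be simulated by a set of items. We may therefore design the template using abstract elements, called \emph{ports}. Each port~$y$ is assigned a non-zero charge $\partial y\in\Lambda$, and different ports may have the same charge.

\begin{lemma}\label{lem:template}
Let $X\subseteq I$ be $3p$-sparse. There are a set~$Z$ of ports and a family~$\cQ$ of non-empty subsets of $X\cup Z$ such that
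\begin{enumerate}[\upshape(T1)]
\item $\|\partial y\|_1=O(1)$ for all $y\in Z$, and each node lies in the support of~$\partial y$ for $O(n/q)$ ports~$y$;
\item each member of~$\cQ$ has size~$O(1)$ and total charge zero, and each element of $X\cup Z$ lies in $O(1)$ members of~$\cQ$;
\item for every balanced $L\subseteq X$, some subfamily of~$\cQ$ partitions $L\cup Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{relation} is a list of non-zero vectors of~$\Lambda$ which sum to zero. We first construct a collection of relations which can cancel any balanced $L\subseteq X$, and then turn their entries into ports.

\emph{Step 1: routing the charges.} Let $d\coloneqq10^6-2$, so that $n/(2q^2)\le q^d\le n/q^2$. Choose $H\subseteq V$ of size~$q^d$ and identify it with~$[q]^d$. Let~$N$ be the graph on~$H$ in which two elements are adjacent when they differ in exactly one coordinate. Its degrees are $O(q)$, so it has $O(n/q)$ edges. The \emph{route} from~$h$ to~$o$ is the path in~$N$ which changes the coordinates of~$h$ to those of~$o$ from left to right.

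Choose a map $\pi\colon\Omega\to H$ which is the identity on~$H$ and has fibres of size~$O(q^2)$. For each $i\in X$, choose $o(i)\in H$ uniformly and independently at random. Since $\partial i\in\Lambda$, we have
\begin{equation}\label{eq:expand}
\partial i=\sum_{z\notin H}(\partial i)_z\big(\chi_z-\theta(z)\chi_{\pi(z)}\big)+\sum_{z\in\Omega}(\partial i)_z\,\theta(z)\big(\chi_{\pi(z)}-\chi_{o(i)}\big).
\end{equation}
Write the first sum as a sum of $O(1)$ \emph{projection terms} $\pm(\chi_z-\theta(z)\chi_{\pi(z)})$. By telescoping along the route from~$\pi(z)$ to~$o(i)$, write the second as a sum of $O(1)$ \emph{route terms} $\chi_h-\chi_{h'}$ with $hh'\in E(N)$. Let~$R_i$ be the relation consisting of~$-\partial i$ and all these terms.

For each $h_0\in H$, there are $O(q^2pn)=O(n/q^2)$ incident pairs $(i,z)$ with $i\in X$ and $\pi(z)=h_0$. Suppose~$h$ and~$h'$ differ only in coordinate~$j$. The route from~$h_0$ to~$o$ can step from~$h$ to~$h'$ only if~$h_0$ agrees with~$h$ in coordinates $j,\dots,d$, and~$o$ agrees with~$h'$ in coordinates $1,\dots,j$. The expected number of our routes which take this step is therefore at most
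\[
q^{j-1}\cdot O(n/q^2)\cdot q^{-j}=O(n/q^3).
\]
Each item contributes at most three routes. By Lemma~\ref{lem:conc}(i) and a union bound, we can fix the~$o(i)$ and a positive integer $M=O(n/q^3)$ so that for each $hh'\in E(N)$, at most~$M$ route terms in total equal $\pm(\chi_h-\chi_{h'})$.

Choose distinct vertices $o_1,\dots,o_M\in V\setminus H$. For each $j\in[M]$ and each ordered pair $(h,h')$ of neighbours in~$N$, add the relation
\[
R_{j,h,h'}\coloneqq(\chi_{h'}-\chi_h,\ \ \chi_h-\chi_{o_j},\ \ \chi_{o_j}-\chi_{h'}).
\]
Every node lies in the support of $O(n/q)$ entries of our relations. Indeed, the entries~$-\partial i$ and the projection terms contribute $O(n/q^2)$. The remaining entries contribute $O(qM)=O(n/q^2)$ at a node of~$H$, and $O(|E(N)|)=O(n/q)$ at a node~$o_j$.

\emph{Step 2: cancelling a balanced set.} Let $L\subseteq X$ be balanced. We select some of the relations so that the following holds.
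\begin{enumerate}
\item[$(*)$] Among the vectors~$\partial i$ for $i\in L$ and the entries of the selected relations, every vector occurs as often as its negative.
\end{enumerate}
First select~$R_i$ for each $i\in L$. Its entry~$-\partial i$ cancels~$\partial i$. For each $z\notin H$, the selected projection terms belonging to~$z$ have total coefficient $(\partial L)_z=0$, so they cancel in pairs.

Summing~\eqref{eq:expand} over~$L$ now shows that the selected route terms add up to zero. Let $D(h,h')$ be the number of them equal to $\chi_h-\chi_{h'}$, minus the number equal to $\chi_{h'}-\chi_h$. Then~$D$ is an integer circulation on~$N$ with $\|D\|_\infty\le M$. Write $D=D_1+\dots+D_M$ as in Lemma~\ref{lem:circ}, and select~$R_{j,h,h'}$ whenever $D_j(h,h')=1$. The first entries of these relations and the selected route terms together cancel in pairs. Since~$D_j$ is a circulation, $\chi_h-\chi_{o_j}$ occurs as a second entry exactly as often as $\chi_{o_j}-\chi_h$ occurs as a third entry. This proves~$(*)$.

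\emph{Step 3: defining the ports.} For each entry of each relation, create a port with that charge. For each relation, put the set of its ports into~$\cQ$.

Now consider each pair $\{g,-g\}$ of non-zero vectors. Let~$P^+$ consist of the items of~$X$ and the ports just created which have charge~$g$, and define~$P^-$ in the same way for~$-g$. Apply Corollary~\ref{cor:pairing}. Regard the elements of~$Z^+$ and~$Z^-$ as further ports, of charges~$g$ and~$-g$ respectively, and put the edges of the bipartite graph into~$\cQ$. Let~$Z$ be the set of all ports. Then (T2) holds by construction. So does (T1), by the count in Step~1 and since $|Z^+|+|Z^-|=O(|P^+|+|P^-|)$.

Given a balanced $L\subseteq X$, select relations as in Step~2. Cover the ports of each unselected relation by its own member of~$\cQ$. By~$(*)$, for each pair $\{g,-g\}$ the uncovered part of $L\cup Z$ meets~$P^+$ and~$P^-$ in sets of equal size. The perfect matchings from Corollary~\ref{cor:pairing} complete the partition, which proves~(T3).
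\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
Take~$Z$ and~$\cQ$ from Lemma~\ref{lem:template}, and let $1/n\ll\sigma\ll\rho$. For each $y\in Z$, consider the task of finding a set~$W_y$ of $O(1)$ items with charge~$\partial y$. Its roots are the nodes in the support of~$\partial y$. These tasks are $\sigma$-flexible by Lemma~\ref{lem:fake}. By (T1) and Lemma~\ref{lem:greedy}, they have pairwise disjoint solutions whose union~$A_1$ is $O(q^{-1/2})$-sparse and disjoint from~$X$.

For $Q\in\cQ$, obtain~$Q^*$ from~$Q$ by replacing each port~$y$ with the items of~$W_y$. By (T2), $Q^*$ is a non-empty balanced set of $O(1)$ items, and each item of $X\cup A_1$ lies in $O(1)$ such sets. Consider the task of finding a set~$W_Q$ of $O(1)$ items, disjoint from~$Q^*$, with $W_Q\to W_Q\cup Q^*$. Its roots are the nodes incident with~$Q^*$. These tasks are $\sigma$-flexible by Lemma~\ref{lem:private}, and each node is a root of $O(q^{-1/2}n)$ of them. Lemma~\ref{lem:greedy} gives pairwise disjoint solutions whose union~$A_2$ is $O(q^{-1/4})$-sparse and disjoint from $X\cup A_1$.

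For each~$Q$, fix parallel packings~$\cP_Q^0$ and~$\cP_Q^1$ which cover exactly~$W_Q$ and $W_Q\cup Q^*$. Given a balanced $L\subseteq X$, let $\cQ_L\subseteq\cQ$ be a partition of $L\cup Z$ as in~(T3), and put
\[
\cA_L\coloneqq\bigcup_{Q\in\cQ_L}\cP_Q^1\ \cup\bigcup_{Q\in\cQ\setminus\cQ_L}\cP_Q^0.
\]
The sets~$Q^*$ for $Q\in\cQ_L$ partition $L\cup A_1$. Hence~$\cA_L$ is a packing with $\cov(\cA_L)=A_1\cup A_2\cup L$. All the packings~$\cA_L$ are parallel, so we may take $\cA\coloneqq\cA_\varnothing$.
\end{proof}

\section{Finding an approximate decomposition: proof of Lemma~\ref{lem:nibble}}\label{sec:nibble}

Throughout this section, $\mu$ and~$Y$ are as in Lemma~\ref{lem:nibble}.

\subsection{A fractional solution}

A pair $(t,uv)\in T\times E(G)$ \emph{involves} the four items $uv$, $(t,u)$, $(t,v)$, and $(t,\phi(uv))$. It is \emph{admissible} if all four lie in~$Y$. Since $I\setminus Y$ is $\mu$-sparse, each item of~$Y$ is involved in at most~$3\mu n$ inadmissible pairs. For $x\colon T\times E(G)\to\mathbb R$, define $\Psi x\in\mathbb R^I$ by
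\[
(\Psi x)(e)\coloneqq\sum_{t}x(t,e),\qquad(\Psi x)(t,v)\coloneqq\frac12\sum_{e\ni v}x(t,e),\qquad(\Psi x)(t,c)\coloneqq\sum_{\phi(e)=c}x(t,e).
\]
We have $\partial\Psi x=0$ for every~$x$, because $\partial(uv)+\frac12\partial(t,u)+\frac12\partial(t,v)+\partial(t,\phi(uv))=0$.

\begin{lemma}\label{lem:frac}
There is $x\colon T\times E(G)\to[0,2/m]$, supported on admissible pairs, such that $(\Psi x)(i)=1+O(n^{-1/3})$ for all $i\in Y$.
\end{lemma}

\begin{proof}
We first show how to reduce an error vector. Let $f\in\mathbb R^I$ be supported on~$Y$, with $\partial f=\partial Y$ and $\|f\|_\infty=\lambda\le1$. Write~$\approx$ for equality up to $O(n^{-1/3})$.

For $z\in V\cup C$, let~$f_z$ be the mean of $f(t,z)$ over $t\in T$. For $t\in T$, let~$f_t$ be the mean of $f(t,v)$ over $v\in V$. Let~$\bar f$ be the mean of~$f$ over $T\times V$. The bound $\|\partial f\|_\infty\le n^{2/3}$ gives, for all $v\in V$, $c\in C$, and $t\in T$,
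\begin{equation}\label{eq:means}
\frac1{2m}\sum_{e\ni v}f(e)\approx f_v,\qquad\frac1m\sum_{\phi(e)=c}f(e)\approx f_c,\qquad\frac1{n-1}\sum_{c'\in C}f(t,c')\approx f_t.
\end{equation}
Put $\alpha(t,z)\coloneqq f(t,z)-f_z-f_t+\bar f$. For fixed~$z$, its mean over~$t$ is zero. For fixed~$t$, its mean over $z\in V$ is zero, and its mean over $z\in C$ is $\approx0$ by~\eqref{eq:means}. Define
\[
y(t,uv)\coloneqq\frac1m\Big(f(uv)+\alpha(t,u)+\alpha(t,v)+\alpha(t,\phi(uv))+f_t-\bar f\Big).
\]
Then $\|y\|_\infty\le15\lambda/m$, and $(\Psi y)(e)=f(e)$ for every edge~$e$. The edges at a vertex reach all but $O(1)$ vertices and colours exactly once, and a colour class covers all but at most one vertex exactly once. So for every slot $(t,z)$, \eqref{eq:means} gives
\[
(\Psi y)(t,z)\approx f_z+\alpha(t,z)+f_t-\bar f=f(t,z).
\]
Obtain~$y'$ from~$y$ by setting it to zero on inadmissible pairs. Then~$\Psi y'$ is supported on~$Y$, where it differs from~$\Psi y$ by at most $3\mu n\cdot15\lambda/m\le\lambda/2$. Hence $f'\coloneqq f-\Psi y'$ is supported on~$Y$, and
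\[
\partial f'=\partial Y,\qquad\|f'\|_\infty\le\lambda/2+O(n^{-1/3}).
\]

Now let~$x_0$ equal~$1/m$ on admissible pairs and zero elsewhere. The error $Y-\Psi x_0$ is supported on~$Y$, has charge~$\partial Y$, and has norm at most~$10\mu$. Given~$x_j$, apply the above to $f=Y-\Psi x_j$, and put $x_{j+1}\coloneqq x_j+y'$. By induction,
\[
\|Y-\Psi x_j\|_\infty\le10\mu\cdot2^{-j}+O(n^{-1/3}).
\]
Stop at $j=\lceil\log_2n\rceil$. Each value of~$x_0$ has then changed by at most $(15/m)(20\mu+o(1))\le1/m$, so~$x_j$ is as required.
\end{proof}

\subsection{Proof}

We round the fractional solution using Theorem~\ref{thm:EGJ}. To prevent cycles we use the standard device, which also appears in~\cite{BMMP26}, of allowing only edges between consecutive layers of a random partition.

\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
Take~$x$ from Lemma~\ref{lem:frac}, and put $\ell\coloneqq\lceil n^{1/100}\rceil$. For each $t\in T$ and $v\in V$, choose a layer $h_t(v)\in[\ell]$ uniformly and independently at random.

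We define a random $4$-uniform hypergraph~$\cH$. Its vertices are the edges and colour slots in~$Y$, together with two copies $(t,v)^+$ and $(t,v)^-$ of each vertex slot in~$Y$. For each admissible pair $(t,uv)$ with $h_t(v)=h_t(u)+1$, include the hyperedge
\[
\{uv,\ (t,u)^+,\ (t,v)^-,\ (t,\phi(uv))\}
\]
independently with probability $mx(t,uv)/2$. Any two vertices of a hyperedge determine it, so all codegrees are at most~$1$.

If $i\in Y$ is an edge or a colour slot, then its degree is a sum of at most~$n$ independent indicators, with mean $(m/\ell)(1-1/\ell)(\Psi x)(i)$. For a colour slot, independence holds because a colour class is a matching. Conditional on~$h_t(v)$, the degree of~$(t,v)^\pm$ is also such a sum, with mean at most $(m/\ell)(\Psi x)(t,v)$. By Lemma~\ref{lem:conc}(ii), we can fix an outcome in which all degrees are within~$n^{2/3}$ of these means. Then~$\cH$ has maximum degree at most $\Delta\coloneqq(m/\ell)(1+1/\ell)$, and every edge and colour slot in~$Y$ has degree at least $(1-3/\ell)\Delta$.

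For $z\in V\cup C$, let~$Y_z$ be the set of edges in~$Y$ incident with~$z$. For $z\in T$, let~$Y_z$ be the set of colour slots in~$Y$ incident with~$z$. In each case $n/3\le|Y_z|\le n$, and no hyperedge meets~$Y_z$ twice. So at least $(1-3/\ell)\Delta|Y_z|\ge\Delta^{3/2}$ hyperedges meet~$Y_z$. Theorem~\ref{thm:EGJ}, applied to these sets of hyperedges, gives a matching~$\cM$ which covers all but at most
\begin{equation}\label{eq:left}
(3/\ell+\Delta^{-1/1600})n\le\gamma n/4
\end{equation}
elements of each~$Y_z$.

For $t\in T$, let~$F_t$ be the graph on $\{v:(t,v)\in Y\}$ whose edges come from the hyperedges of~$\cM$ with label~$t$. These graphs are rainbow and edge-disjoint. In~$F_t$, each vertex has at most one neighbour in the next layer, at most one in the previous layer, and no others. So every component is a path. Let~$\cP$ be the packing formed by all the components, including isolated vertices. Then $\cov(\cP)\subseteq Y$, and $Y'\coloneqq Y\setminus\cov(\cP)$ contains no vertex slot.

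Finally, compare coordinates in $\partial Y=\partial Y'+\partial\cov(\cP)$, using~\eqref{eq:piece}. Up to an error of~$n^{2/3}$, the number of slots of~$Y'$ at a colour~$c$ is $|Y'\cap Y_c|$, the number of pieces with label~$t$ is $|Y'\cap Y_t|$, and the number of ends of pieces at a vertex~$v$ is $|Y'\cap Y_v|$. Together with~\eqref{eq:left}, this gives (i) and~(ii).
\end{proof}

\section{Finding gadgets in a random colouring: proof of Lemma~\ref{lem:random}}\label{sec:random}

\subsection{Perfect matchings which avoid many pairs}

By Theorem~\ref{thm:KL}, an $r$-regular graph on~$n$ vertices has at most $(r!)^{n/(2r)}$ perfect matchings. This bound is at least $(r/\eul)^{n/2}$. We show that forbidding many well-distributed pairs of edges gives an exponential saving.

\begin{lemma}\label{lem:pairs}
Suppose $1/n\ll\beta\ll\alpha\le1$ and~$n$ is even. Let~$J$ be an $r$-regular graph on~$n$ vertices with $r\ge n/2$. Let~$\Gamma$ be a set of at least~$\alpha n^3$ ordered pairs of distinct edges of~$J$, and write $\Gamma(e)\coloneqq\{e':(e,e')\in\Gamma\}$. Suppose that each~$\Gamma(e)$ forms a graph of maximum degree at most~$4$, and that each edge lies in~$\Gamma(e)$ for at most~$2n$ edges~$e$. Then at most $\exp(-\beta n)(r/\eul)^{n/2}$ perfect matchings of~$J$ contain no pair from~$\Gamma$.
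\end{lemma}

\begin{proof}
Choose~$\eps$ with $\beta\ll\eps\ll\alpha$, and put $k\coloneqq\eps n$. For a sequence $S=(e_1,\dots,e_k)$ of edges of~$J$, let $\Gamma(S)\coloneqq\bigcup_j\Gamma(e_j)$.

Suppose first that the~$e_j$ are chosen uniformly and independently, one at a time. Each step adds at most~$2n$ edges to the union. Given the earlier steps, the expected number added is at least
\[
\frac{|\Gamma|-2n\cdot2nk}{n^2/2}\ge\alpha n.
\]
Since $\exp(-y)\le1-y/2$ for $y\in[0,1]$, it follows that
\begin{equation}\label{eq:moment}
\mathbb E\big[\exp(-|\Gamma(S)|/(2n))\big]\le(1-\alpha/4)^k\le\exp(-\alpha k/4).
\end{equation}

Now let~$S$ be a sequence of~$k$ pairwise disjoint edges. Obtain~$J_S$ from~$J$ by deleting the vertices of~$S$ and the edges of~$\Gamma(S)$. At least $2kr-2k^2$ edges of~$J$ meet~$V(S)$. The graph~$\Gamma(S)$ has maximum degree at most~$4k$, so at most~$8k^2$ of its edges meet~$V(S)$. The average degree of~$J_S$ is therefore at most
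\[
\frac{nr-4kr-2|\Gamma(S)|+20k^2}{n-2k}\le r\exp\big(-2\eps-2|\Gamma(S)|/n^2+O(\eps^2)\big)\eqqcolon r_S.
\]
Here $r_S\ge n/4$, because $|\Gamma(S)|\le2\eps n^2$. For $1\le d\le n$ we have $(d!)^{1/d}\le d/\eul+O(\log n)$. By Theorem~\ref{thm:KL} and the AM--GM inequality, the number of perfect matchings of~$J_S$ is at most
\begin{equation}\label{eq:rest}
\big(r_S/\eul+O(\log n)\big)^{n/2-k}\le(r/\eul)^{n/2-k}\exp\big(-k-|\Gamma(S)|/(2n)+O(\eps^2n)\big).
\end{equation}

Let~$b$ be the number of perfect matchings of~$J$ which contain no pair from~$\Gamma$. Each contains at least $(n/2-k)^k=(n/2)^k\exp(-O(\eps^2n))$ sequences~$S$ of~$k$ distinct edges, and for each such~$S$ its other edges form a perfect matching of~$J_S$. There are $(nr/2)^k$ sequences of~$k$ edges in all. Summing~\eqref{eq:rest} over~$S$ and using~\eqref{eq:moment}, we obtain
\begin{align*}
b\,(n/2)^k&\le(nr/2)^k(r/\eul)^{n/2-k}\exp\big(-k-\alpha k/4+O(\eps^2n)\big)\\
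&=(n/2)^k(r/\eul)^{n/2}\exp\big(-\alpha\eps n/4+O(\eps^2n)\big).
\end{align*}
The result follows since $\beta\ll\eps\ll\alpha$.
\end{proof}

\subsection{Counting the bad colourings}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Let~$\beta$ be given by Lemma~\ref{lem:pairs} for $\alpha=1/1600$, and assume $\rho\ll\beta$. Fix a vertex~$v$, a colour~$c$, a set~$B$ of at most~$\rho n$ vertices and colours, and a set~$F$ of edges with maximum degree at most~$\rho n$. Call a $1$-factorization~$\phi$ \emph{bad} if~$F$ has at most~$\rho n$ edges of colour~$c$, but there is no gadget as in Definition~\ref{def:resilient}.

Consider a triple $(d_1,d_2,u')$ of two colours and a vertex. Let~$x$ and~$y$ be the $d_1$- and $d_2$-neighbours of~$v$. Let~$w'$ be the $c$-neighbour of~$u'$, let~$u$ be the $d_1$-neighbour of~$u'$, and let~$w$ be the $d_2$-neighbour of~$w'$. Call the triple \emph{clean} if
\begin{itemize}
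\item the vertices $v,x,y,u,w,u',w'$ are distinct, and the last six lie outside~$B$,
\item $d_1,d_2\notin B\cup\{c\}$, and neither~$xy$ nor~$uw$ has colour~$c$, and
\item no edge of the triangle~$vxy$ or of the cycle $uww'u'$ lies in~$F$.
\end{itemize}
This depends only on the colour classes of $c$, $d_1$, and~$d_2$. A clean triple with $\phi(xy)=\phi(uw)\notin B$ gives a gadget of the required kind.

Suppose~$\phi$ is bad. Prescribing any one of $d_1,d_2,x,y,u,w,u',w'$ leaves at most~$n^2$ triples. Prescribing any one of the edges $xy,uu',ww',uw$ leaves at most~$2n$. The set~$F$ has at most~$\rho n$ edges at~$v$, at most~$\rho n$ edges of colour~$c$, and at most~$\rho n^2$ edges in all. Hence the conditions involving~$B$ and~$F$ exclude $O(\rho n^3)$ triples. Each coincidence of two vertices, and each condition involving~$c$, excludes $O(n^2)$ triples. So at least $n^3/2$ triples are clean.

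Choose disjoint sets $D,D'$ of $\lceil n/10\rceil$ colours outside $B\cup\{c\}$, uniformly at random. For a clean triple we have $d_1\ne d_2$, and $\phi(xy),\phi(uw)\notin\{d_1,d_2\}$ because~$\phi$ is proper. It follows that the triple satisfies
\begin{equation}\label{eq:open}
d_1,d_2\in D\qquad\text{and}\qquad\phi(xy),\phi(uw)\notin D\cup D'
\end{equation}
with probability at least~$1/200$. Thus every bad~$\phi$ has a \emph{witness}, meaning a pair $(D,D')$ for which at least $n^3/400$ clean triples satisfy~\eqref{eq:open}.

Fix $(D,D')$. We count the bad colourings with this witness by choosing their colour classes in turn: first~$c$, then those in~$D$, then those in~$D'$, and then the rest. When the uncoloured edges form an $r$-regular graph~$J$, there are at most $(r!)^{n/(2r)}$ choices for the next class.

Consider the step for a colour $d\in D'$, and suppose the classes chosen so far extend to a colouring that we are counting. Then $r\ge n/2$. Let~$\Gamma$ be the set of pairs $(xy,uw)$ which arise from clean triples with $d_1,d_2\in D$ and $xy,uw\in E(J)$. This set is determined by the classes already chosen. Each pair arises from at most four triples, so $|\Gamma|\ge n^3/1600$.

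The edge~$xy$ leaves at most two possibilities for $(d_1,d_2)$, and for each of them the map $u\mapsto w$ is a bijection of the vertex set. So $\Gamma(xy)$ has maximum degree at most~$4$. We saw above that each edge plays the role of~$uw$ in at most~$2n$ triples. Finally, the class of~$d$ contains no pair from~$\Gamma$, since such a pair would give a gadget of the required kind. By Lemma~\ref{lem:pairs}, there are at most $\exp(-\beta n)(r!)^{n/(2r)}$ choices at this step.

By Stirling's formula, the number of bad colourings with witness $(D,D')$ is therefore at most
\[
\exp(-\beta n^2/10)\prod_{r=1}^{n-1}(r!)^{n/(2r)}=(n/\eul^2)^{n^2/2}\exp\big(-\beta n^2/10+o(n^2)\big).
\]
By Theorem~\ref{thm:FJS}, they form a proportion at most $\exp(-\beta n^2/11)$ of all $1$-factorizations. There are $\exp(O(n))$ choices for $v,c,B,D,D'$, and $\exp(O(\rho\log(1/\rho))n^2)$ choices for~$F$. Since $\rho\ll\beta$, a union bound completes the proof.
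\end{proof}

\section{Sharpness and corollaries}\label{sec:last}

\subsection{Many colourings with no decomposition}

We blow up the Maamoun--Meyniel colouring of~$K_4$ and then recolour six edges. The obstruction is a sum over the altered edges, of the kind used by Wanless and Webb~\cite{WW06} for Latin squares.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $N=4s$, where~$s$ is large and even. Take the vertex set $\mathbb F_2^2\times[s]$, with four classes $V_g\coloneqq\{g\}\times[s]$, and the colour set $(\mathbb F_2^2\times[s])\setminus\{(0,s)\}$. Colour the edges inside each~$V_g$ by any $1$-factorization with colours $\{0\}\times[s-1]$. For $g\ne g'$, colour the edges between~$V_g$ and~$V_{g'}$ properly with the colours $\{g+g'\}\times[s]$, in any way which gives the edge from $(g,1)$ to $(g',1)$ the colour $(g+g',1)$.

The result is a $1$-factorization of~$K_N$ in which $\mathbb F_2^2\times\{1\}$ spans a copy~$R$ of~$K_4$ with three colours. Permute these three colours cyclically on the edges of~$R$ only, and call the resulting $1$-factorization~$\phi$.

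There are at least $(s!)^{2s}/s^{s^2}\ge(s/\eul^2)^{s^2}$ Latin squares of order~$s$ (see~\cite[Theorem~17.2]{vLW}), and a proportion~$1/s$ of them have a given symbol in a given cell. With Theorem~\ref{thm:FJS}, this shows that we have constructed at least
\[
s^{6s^2}\cdot s^{4s^2/2}\cdot\exp(-O(s^2))=N^{N^2/2}\exp(-O(N^2))
\]
distinct colourings~$\phi$. There are at most $N^{N^2/2}$ optimal colourings in all, so these form a proportion $\exp(-O(N^2))$.

Write~$\omega(z)$ for the first coordinate of a vertex or colour~$z$, and put
\[
\delta(uv)\coloneqq\omega(u)+\omega(v)+\omega(\phi(uv)).
\]
Then~$\delta$ vanishes outside~$R$. On the three colour classes of~$R$ it takes the three non-zero values of~$\mathbb F_2^2$, one on each class.

Let~$P$ be a rainbow subgraph using every colour, which is either a cycle or a path with both ends in the same class. The values of~$\omega$ on the colours sum to zero, so $\sum_{e\in E(P)}\delta(e)=0$. Hence~$P$ contains either no edge of~$R$, or one edge of~$R$ in each of the three colours. In the second case the three edges form a star or a triangle, and~$P$ contains neither. So~$P$ uses no edge of~$R$.

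It follows that~$\phi$ fails Theorem~\ref{mainthm}(ii), and fails Theorem~\ref{mainthm}(i) whenever each prescribed pair lies inside a class. For $n=N-1$, delete a fixed vertex outside~$R$. This is a bijection between the optimal colourings of~$K_N$ and those of~$K_n$, and in the image of~$\phi$ no edge of~$R$ lies in a rainbow Hamilton cycle.
\end{proof}

For paths, this argument relies on the ends being prescribed. We do not know the order of the failure probability when the ends may be chosen freely, or when $n\not\equiv0,7\pmod8$.

\subsection{Symmetric Latin squares}

\begin{proof}[Proof of Corollary~\ref{cor:latin}]
We use the same correspondence as~\cite{GKKO22}. A symmetric Latin square of odd order~$n$ gives an optimal colouring of~$K_n$, in which~$ij$ receives the symbol in cell $(i,j)$. This is a bijection, since the entry in cell $(i,i)$ must be the unique colour missing at~$i$. Each colour is missing at exactly one vertex, so the diagonal is a transversal.

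By Theorem~\ref{mainthm}(iii), with probability at least $1-\exp(-\xi n^2)$ the colouring has a decomposition into $(n-1)/2$ rainbow Hamilton cycles. The two orientations of each cycle give two Hamilton transversals, and these $n-1$ transversals partition the off-diagonal cells. Assigning one symbol to each of them, and one more to the diagonal, gives an orthogonal mate.
\end{proof}

\end{document}
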